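\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\makeatletter\def\subsection{\@startsection{subsection}{2}\z@{.7\linespacing\@plus\linespacing}
    {.5\linespacing}{\normalfont\scshape\centering}}\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:width}}
\newtheorem*{introB}{Theorems~\ref{thm:upper} and~\ref{thm:lower}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{constants}{Choice of constants}
\newtheorem*{construction}{Construction of $\mathcal H$}

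\newcommand*{\C}{\mathcal{C}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\s}{\mathfrak{S}}
\newcommand*{\trans}{\pitchfork}
\newcommand*{\pnest}{\mathrel{\substack{\sqsubset\\[-.6ex]\neq}}}
\DeclareMathOperator{\dist}{\mathsf{d}}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\mcg}{MCG}

\begin{document}
\title[Cubical dimension and mapping class groups]{Cubical dimension and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the least dimension of a CAT(0) cube complex that is quasimedian quasiisometric to a given hierarchically hyperbolic space. No colouring is needed, and the associated hyperbolic spaces are arbitrary. Using Rauzy induction, we show that for the mapping class group of a surface of complexity $\xi\ge2$ this dimension lies between $\lfloor 3\xi/2\rfloor$ and $2\xi$. In particular, it is at most the dimension of Teichm\"uller space, and it is strictly greater than the virtual cohomological dimension.
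\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups and many CAT(0) cube complexes are examples of hierarchically hyperbolic spaces (HHSs), and one would like to know how closely a given HHS can be modelled by a cube complex. Hagen and Petyt proved that a hierarchically hyperbolic group has a quasimedian quasiisometry to a finite-dimensional CAT(0) cube complex, provided that it has a BBF colouring and its hyperbolic spaces are quasitrees \cite{HP}. Petyt later removed the second assumption, and so covered mapping class groups \cite{Pet}. Both papers build on \cite{BBF} and find the complex inside a product of trees, so the bound they give on its dimension is the number of trees. For a mapping class group, that number is at least the chromatic number of the curve graph (Remark~\ref{rem:trees}). In the case of a closed surface of genus $g$, Gaster--Greene--Vlamis bound this chromatic number below by $g\log g$ and above by $g\,4^g$ \cite{GGV}.

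How small can the dimension be? Define the \emph{cubical dimension} $\cdim X$ of an HHS $X$ to be the least dimension of a CAT(0) cube complex to which $X$ has a quasimedian quasiisometry, or $\infty$ if there is no finite-dimensional one. Our first result replaces both hypotheses of \cite{HP} by a condition that is necessary and sufficient in each dimension.

\begin{introA}
The cubical dimension of any hierarchically hyperbolic space is equal to its width.
\end{introA}

The width is defined in Section~\ref{sec:cubulation}. Roughly, it is at most $N$ if there are enough subsets of $X$ to approximate all shadows in the associated hyperbolic spaces, and no $N+1$ of these subsets pairwise overlap without nesting. The family of subsets need not be locally finite, and its members need not be coarsely convex. This freedom is what allows us to estimate the width of mapping class groups.

\begin{introB}
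Let $S$ be an oriented surface of genus $g$ with $p$ punctures, and suppose that $\xi=3g-3+p\ge2$. Then
\[
\Big\lfloor\frac{3\xi}{2}\Big\rfloor\;\le\;\cdim\mcg(S)\;\le\;2\xi=6g-6+2p.
\]
\end{introB}

Thus the mapping class group has a cubical model whose dimension is at most that of Teichm\"uller space. This is optimal up to a factor of about $\frac43$, and for large genus no bound obtained by counting trees can match it. The same upper bound holds for the Weil--Petersson metric (Corollary~\ref{cor:wp}).

The natural guess for the optimal dimension would be the virtual cohomological dimension. The lower bound shows that this guess fails for every surface with $\xi\ge2$ (Corollary~\ref{cor:vcd}). For example, the mapping class group of the five-punctured sphere has virtual cohomological dimension two, but it has no quasimedian quasiisometry to a CAT(0) square complex.

For the upper bound, we fix a train track with one switch and $2\xi+1$ branches, and we regard the curves it carries as words. Each carried curve $\alpha$ has a preferred spelling $w_\alpha$, and our subsets consist of the curves that contain $w_\alpha$, or a power of it, as a subword. A version of Rauzy induction shows that this family has width at most $2\xi$ (Proposition~\ref{prop:antichain}). Work of Masur--Mosher--Schleimer \cite{MMS} lets us show that it approximates shadows (Proposition~\ref{prop:separating}). For the lower bound, we use relations between Dehn twists to find pairs of intersecting curves whose hyperplanes are forced to cross.

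Several of the ingredients have precedents. The induction is due to Rauzy \cite{Rau}, and to Danthony--Nogueira \cite{DN} for nonorientable tracks. The words $w_\alpha$ are a two-sided variant of Lyndon words, and our treatment of them resembles Lazard elimination \cite[Ch.~5]{Lot}. Bestvina--Bromberg used splitting sequences to bound the asymptotic dimension of the curve graph linearly \cite{BB}. Hamenst\"adt has constructed a cube complex that maps properly, though not quasiisometrically, to the mapping class group; see \cite[\S1]{Pet}. Relations between twists are also what obstruct semisimple actions on CAT(0) spaces in \cite{Bri}.

We do not determine the exact value of the cubical dimension, even for the five-punctured sphere, where it is three or four.

\begin{question}
What is $\cdim\mcg(S)$? Is it equal to $\lfloor3\xi/2\rfloor$?
\end{question}

\section{Background}

\subsection{Hierarchically hyperbolic spaces}

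We refer to \cite[Def.~1.1]{BHS} for the definition of an HHS $(X,\s)$. Each \emph{domain} $V\in\s$ has a hyperbolic space $\C V$ and a projection $\pi_V:X\to\C V$. Two distinct domains are nested ($\pnest$), orthogonal ($\bot$), or transverse ($\trans$), and there is a bounded set $\rho^V_U\subset\C U$ when $V\pnest U$ or $V\trans U$. We write $\dist_V(x,y)$ for the distance between the projections of $x$ and $y$, and $[x,y]_V$ for a geodesic joining them. Given a basepoint $o\in X$, let
\[
(x|y)_V=\tfrac12\big(\dist_V(o,x)+\dist_V(o,y)-\dist_V(x,y)\big).
\]
For a sufficiently large constant $E$, the following are consequences of the axioms and the distance formula \cite[\S1, Thm~4.5]{BHS}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{h:lip} Any two points of $X$ are joined by a chain with steps of length at most $E$, the number of steps being linearly bounded in their distance. Each $\pi_V$ is $(E,E)$--coarsely Lipschitz, and $(x|z)_V\ge\min\{(x|y)_V,(y|z)_V\}-E$.
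\item\label{h:unique} For each $x,y\in X$, only finitely many $V$ have $\dist_V(x,y)>E$. Moreover, $\sup_V\dist_V(x,y)$ tends to infinity with $\dist(x,y)$.
\item\label{h:bgi} If $V\pnest U$ or $V\trans U$, and $\dist_V(x,y)>E$, then $[x,y]_U$ comes $E$--close to $\rho^V_U$.
\item\label{h:real} Given $x,o\in X$ and $U,V\in\s$, there is a point $x'$ with $\dist_V(x,x')\le E$ such that $\pi_U(x')$ is $E$--close to $\pi_U(o)$ if $V\bot U$, and is $E$--close to $\rho^V_U$ if $V\pnest U$ or $V\trans U$.
\end{enumerate}

Any two points are joined by a \emph{hierarchy path}: a uniform quasigeodesic whose projections are uniform unparametrised quasigeodesics \cite[Thm~4.4]{BHS}. The space $X$ has a coarse median $\mu$, such that $\pi_V\mu(z_1,z_2,z_3)$ is uniformly close to the centre of the triangle with vertices $\pi_V(z_i)$ \cite[Thm~7.3]{BHS}. A map is \emph{quasimedian} if it commutes with medians up to bounded error. By approximating with trees, one sees that the functions $z\mapsto(x|z)_V$ are uniformly coarsely Lipschitz and uniformly quasimedian as maps to $\mathbf R$.

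\begin{definition}[Shadow]
The \emph{shadow} of $x$ in $V$ at depth $t$ is $\sh_V(x,t)=\{z\in X:(x|z)_V\ge t\}$.
\end{definition}

\subsection{Cube complexes}

We identify a CAT(0) cube complex with its vertex set, given the combinatorial metric. Its dimension is the maximal number of pairwise crossing hyperplanes. Any two disjoint convex subsets are separated by a hyperplane. In dimension $N$, the convex hull of a set is obtained by $N$ iterations of the operation of adding all geodesics between its points \cite[Lem.~6.4]{Bow}.

A finite family of subsets of a set $X$, viewed as walls, has a dual CAT(0) cube complex $Q$ and a natural map $\Phi:X\to Q$ \cite{Nic}. The distance from $\Phi(x)$ to $\Phi(y)$ is the number of subsets that separate $x$ from $y$, and medians in $Q$ are given by majority vote. The next statement is what is established in the proof of \cite[Prop.~2.12]{HP}.

\begin{proposition}[Hagen--Petyt]\label{prop:promote}
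If a coarsely connected coarse median space has a quasimedian quasiisometric embedding in a finite-dimensional CAT(0) cube complex $Q$, then it has a quasimedian quasiisometry to a CAT(0) subcomplex of $Q$.
\end{proposition}

\subsection{Surfaces and train tracks}\label{sub:surfaces}

Throughout, $S$ is as in the introduction and $G=\mcg(S)$. Curves are simple, closed and essential. The group $G$ is an HHS whose domains are the essential subsurfaces \cite{MM,BHS}, and $\pi_V(x)$ is the projection of the image under $x$ of a fixed marking. Disconnected subsurfaces have bounded hyperbolic spaces, and we ignore them. A curve \emph{cuts} $V$ if its projection to $\C V$ is nonempty. Curves with bounded intersection number have boundedly close projections to any subsurface that they both cut.

Fix a complete hyperbolic metric on $S$. If a curve $\gamma$ crosses a curve $\alpha$, choose lifts that cross, and project the lift of $\gamma$ to the lift of $\alpha$. The signed length of the projection, divided by the length of $\alpha$, is the \emph{twisting} $\tw_\alpha(\gamma)$. It is well defined up to an error of $1$, and is a coarse coordinate on the curve graph of the annulus about $\alpha$: distances there agree with differences of twisting up to a uniform additive error \cite[\S3]{Min}, \cite[\S2.4]{MM}. We define $\tw_\alpha(x)$ for $x\in G$ using the marking. The numbers $\tw_\alpha(1)$ are uniformly bounded. We write $T_\alpha$ for the Dehn twist about $\alpha$.

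Our references for train tracks are \cite{PH,Mos}. In the universal cover of a birecurrent track, bi-infinite train paths are uniform quasigeodesics, any two of them meet in a connected set, called their \emph{overlap}, and no two have the same pair of endpoints \cite[\S1.5]{PH}, \cite[\S3.3]{Mos}. By cocompactness, the overlap therefore agrees up to bounded error with the part along which the two paths fellow-travel.

For a track $\sigma$, let $\pi_V(\sigma)$ be the union of the projections of its vertex cycles. Each vertex cycle uses each branch at most twice, and if some carried curve cuts $V$ then so does some vertex cycle \cite[\S2]{MMS}.

\begin{theorem}[{Masur--Mosher--Schleimer \cite[Thms~5.3,~5.5]{MMS}}]\label{thm:mms}
There is a constant $M=M(S)$ with the following property. Let $\tau_0,\dots,\tau_e$ be trivalent birecurrent tracks, each obtained from the previous one by a slide or by a left, right, or central split. Let $V$ be a nonannular subsurface with $\pi_V(\tau_e)\neq\varnothing$.
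\begin{enumerate}
\item The sequence $\pi_V(\tau_i)$ is an unparametrised $M$--quasigeodesic.
\item If $V\ne S$ and both $\dist_V(\tau_0,\tau_i)$ and $\dist_V(\tau_i,\tau_e)$ exceed $M$, then each vertex cycle of $\tau_i$ meets $\partial V$ at most $M$ times.
\end{enumerate}
\end{theorem}

In the terminology of \cite{MMS}, the index $i$ in the second item lies in the accessible interval of $V$, where $\partial V$ is wide.

Finally, we use Klarreich's description of $\partial\C S$ \cite{Kla}. A uniquely ergodic filling lamination $\lambda$ is a point of $\partial\C S$, and any sequence of curves that converges to $\lambda$ in $\C S\cup\partial\C S$ also converges to $\lambda$ as projective measured laminations.

\section{Cubulation}\label{sec:cubulation}

A family of sets has \emph{width at most $N$} if, among any $N+1$ members that pairwise intersect, there is one that contains another.

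\begin{definition}[Separating family, width]\label{def:separating}
Let $(X,\s)$ be an HHS, let $F\subset X$, and let $D>0$. A family $\HH$ of subsets of $X$, together with a basepoint $o\in X$, is \emph{$D$--separating for $F$} if, whenever $x,y\in F$, $V\in\s$, and
\[
(x|y)_V+D\le t\le\dist_V(o,x)-D,
\]
there is some $H\in\HH$ with
\begin{equation}\label{eq:sandwich}
\sh_V(x,t+D)\subset H\subset\sh_V(x,t).
\end{equation}
The \emph{width} of $X$ is the least $N$ such that, for some $D$, every finite subset of $X$ has a $D$--separating family of width at most $N$. It is infinite if there is no such $N$.
\end{definition}

\begin{theorem}\label{thm:width}
For every HHS $X$ we have $\cdim X=\wid X$.
\end{theorem}

We begin with the easier inequality.

\begin{lemma}\label{lem:halfspace}
Let $\Phi:X\to Q$ be a quasimedian quasiisometry to a CAT(0) cube complex of dimension $N$. There is a number $D$ such that, for any $o,x\in X$, any $V\in\s$, and any $t$ with $0<t\le\dist_V(o,x)-D$, the preimage $H$ of some halfspace satisfies \eqref{eq:sandwich}.
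\end{lemma}

\begin{proof}
Let $\bar\Phi$ be a quasiinverse, and set $f(q)=(x|\bar\Phi q)_V$. There is a constant $C$, independent of $o$, $x$, and $V$, such that $f(\Phi z)$ is $C$--close to $(x|z)_V$, and such that $f(q)$ is $C$--close to the interval spanned by $f(q_1)$ and $f(q_2)$ whenever $q$ lies on a geodesic from $q_1$ to $q_2$. Hence $f\ge t+D-(N+1)C$ on the convex hull of $\Phi(\sh_V(x,t+D))$, and $f\le t+(N+1)C$ on the convex hull of $\Phi(X\smallsetminus\sh_V(x,t))$. If $D>2(N+1)C$, then the hulls are disjoint, so a hyperplane separates them.
\end{proof}

For the other inequality, we shall thin out a separating family until it behaves like a set of halfspaces. The next lemma will show that enough sets survive.

\begin{lemma}\label{lem:gate}
There is a constant $C=C(E)$ with the following property. For any $o,x,y\in X$ and $U,V\in\s$, there is a point $x'$ with $\dist_V(x,x')\le C$ such that $(y|z)_U\ge(y|x')_U-C$ for all $z\in\sh_V\big(x,(x|y)_V+C\big)$.
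\end{lemma}

\begin{proof}
If $U=V$, then $x'=x$ works by \ref{h:lip}. If $U\bot V$, take $x'$ as in \ref{h:real}, so that $(y|x')_U\le E$. If $V\pnest U$ or $V\trans U$, again take $x'$ as in \ref{h:real}. Since $\dist_V(o,z)\ge C$, property \ref{h:bgi} shows that $\pi_U(x')$ is uniformly close to $[o,z]_U$. The inequality follows, because the Gromov product with $y$ is nondecreasing along $[o,z]_U$.

Finally, suppose that $U\pnest V$, and take $x'=x$. The Gromov product with $x$ is at most $(x|y)_V$ on $[o,y]_V$, and at least $(x|z)_V$ on $[x,z]_V$. These two geodesics are therefore $C$--far apart, so one of them is far from $\rho^U_V$. By \ref{h:bgi}, either $\dist_U(o,y)\le E$ or $\dist_U(x,z)\le E$, and the inequality holds in both cases.
\end{proof}

\begin{proposition}\label{prop:finite}
Suppose that the finite set $F\subset X$ has a $D$--separating family of width at most $N$. There is a coarsely Lipschitz quasimedian map $\Phi$ from $X$ to a CAT(0) cube complex of dimension at most $N$, and a constant $\kappa$, such that
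\[
\dist(\Phi x,\Phi y)\ge\tfrac1\kappa\dist_V(x,y)-\kappa
\]
for all $x,y\in F$ and $V\in\s$. All constants depend only on $X$, $D$, and $N$.
\end{proposition}

\begin{proof}
Let $C$ be as in Lemma~\ref{lem:gate}. Fix $R>C+2E$ large enough that every function $f=(x|\,\cdot\,)_V$ changes by less than $R$ between points at distance at most $E$, and sends $\mu(z_1,z_2,z_3)$ to within $R$ of the median of the $f(z_i)$. For subsets $A,B\subset X$, write $A\ll B$ if there are $U\in\s$, $u\in X$, and $s\in\mathbf R$ with
\[
A\subset\sh_U(u,s+R)\quad\text{and}\quad\sh_U(u,s)\subset B.
\]

Let $T=D+R+C$. Given $x,y\in F$ and $V\in\s$, set $t_i=(x|y)_V+iT$. For each $i\ge1$ with $t_i+T\le\dist_V(o,x)$, choose a member $H_i$ of the family that satisfies \eqref{eq:sandwich} for $t=t_i$. As $\dist_V(o,x)-(x|y)_V\le\dist_V(x,y)$, property \ref{h:unique} shows that only finitely many sets are chosen altogether. List them so that each set comes after all those that properly contain it. Go through the list, and \emph{keep} $H$ if $H\ll B$ for every previously kept set $B\supset H$.

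Let $\Phi:X\to Q$ be the map to the cube complex dual to the kept sets. Crossing walls intersect and are not nested, so $\dim Q\le N$. Any two kept sets $A\subsetneq B$ satisfy $A\ll B$, which gives the following.
\begin{itemize}
\item[($*$)] If a collection of kept sets has a common point and contains no distinct $A$, $B$ with $A\ll B$, then it has at most $N$ members.
\end{itemize}

Suppose that $A\ll B$. By the choice of $R$, if $z\in A$ and $\dist(z,z')\le E$, then $z'\in B$. By ($*$), at most $N$ kept sets contain $z$ but not $z'$, so $\Phi$ is coarsely Lipschitz. Now let $m=\mu(z_1,z_2,z_3)$. If $z_1,z_2\in A$, then $m\in B$. If $m\in A$, then $B$ contains at least one of $z_1,z_2$. Thus at most $2N$ kept sets separate $m$ from both $z_1$ and $z_2$. The same holds for the other two pairs, so $\Phi(m)$ is $6N$--close to the median of the $\Phi(z_i)$.

It remains to prove the lower bound. After swapping $x$ and $y$ if necessary, we have $\dist_V(o,x)-(x|y)_V\ge\frac12\dist_V(x,y)$. The chosen sets for $(x,y,V)$ are then $H_1,\dots,H_n$, where $n\ge\frac1{2T}\dist_V(x,y)-2$. For each $i$, there is a kept set $B_i\supset H_i$ that does not contain $\sh_V(x,t_i-R)$. Indeed, if $H_i$ was not kept, then this holds for the set that prevented it from being kept. If $H_i$ was kept, then take $B_i=H_i$, and note that on a chain from $o$ to $x$ the function $(x|\,\cdot\,)_V$ takes a value in $[t_i-R,t_i)$. Choose $z_i\in\sh_V(x,t_i-R)\smallsetminus B_i$. If $j>i$, then $z_j\in H_i\subset B_i$, so the $B_i$ are distinct. They all contain $x$.

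We claim that at most $N$ of them contain $y$. Otherwise, ($*$) gives $B_i\ll B_j$, both containing $y$. Let $U,u,s$ witness this, and let $x'$ be given by Lemma~\ref{lem:gate}. We have $(x|x')_V\ge\dist_V(o,x)-C\ge t_i+D$, so $x'\in B_i$. Since both $x'$ and $y$ lie in $\sh_U(u,s+R)$, we get $(y|x')_U\ge s+R-E$. Lemma~\ref{lem:gate} applies to $z_j$, and gives $(y|z_j)_U\ge s+R-E-C$. Hence $(u|z_j)_U\ge s+R-2E-C\ge s$. This puts $z_j$ in $B_j$, a contradiction. Thus $\dist(\Phi x,\Phi y)\ge n-N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Suppose that $\Phi:X\to Q$ is a quasimedian quasiisometry with $\dim Q=N$, and fix $o\in X$. The preimages of the halfspaces that miss $\Phi(o)$ form a separating family, by Lemma~\ref{lem:halfspace}. If two of them intersect and are not nested, then their hyperplanes cross. Hence $\wid X\le N$.

Conversely, suppose that $\wid X=N$. Proposition~\ref{prop:finite} gives a map $\Phi_F$ for each finite $F\subset X$. Take their ultralimit, along an ultrafilter that contains $\{F:x\in F\}$ for every $x\in X$. An ultralimit of median graphs with no $(N+1)$--cubes is another such graph. We obtain a coarsely Lipschitz quasimedian map $\Phi$ to a CAT(0) cube complex of dimension at most $N$, which satisfies the inequality of Proposition~\ref{prop:finite} for all $x,y\in X$. By \ref{h:unique}, $\dist(\Phi x,\Phi y)$ tends to infinity with $\dist(x,y)$.

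Let $x_0,x_1,\dots,x_n$ lie in order along a hierarchy path. Each $x_j$ is uniformly close to $\mu(x_0,x_j,x_{j+1})$, so there is a uniform constant $C'$ with
\[
\dist(\Phi x_0,\Phi x_{j+1})\ge\dist(\Phi x_0,\Phi x_j)+\dist(\Phi x_j,\Phi x_{j+1})-C'.
\]
Choose the $x_j$ at a fixed spacing that is large enough for $\dist(\Phi x_j,\Phi x_{j+1})\ge C'+1$. Then $\dist(\Phi x_0,\Phi x_n)\ge n$, so $\Phi$ is a quasiisometric embedding. Proposition~\ref{prop:promote} now gives $\cdim X\le N$.
\end{proof}

\section{Mapping class groups}

This section is devoted to the upper bound.

\begin{theorem}\label{thm:upper}
The group $\mcg(S)$ has a quasimedian quasiisometry to a CAT(0) cube complex of dimension at most $6g-6+2p$.
\end{theorem}

\subsection{Words and towers}

Let $\sigma$ be a train track with one switch and $d$ branches. We picture the switch as a horizontal segment and the branches as bands attached to it. Each branch has two \emph{ends}. Each end lies on the top or the bottom of the switch, and the ends on either side are ordered from left to right.

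A \emph{word} is a finite train path that starts and finishes at the switch, and $\bar w$ denotes the reverse of $w$. Closed train paths are read as periodic bi-infinite words. A path \emph{contains} $w$ if it has $w$ or $\bar w$ as a subword. A word with $n$ branches has two \emph{terminal passages} and $n-1$ \emph{interior passages} through the switch. An interior passage $P$ has \emph{type} $(y,z)$ if it uses the bottom end $y$ and the top end $z$. Reading from $P$ to the two extremities of the word gives a word $P^\uparrow$ that leaves the switch upwards and a word $P^\downarrow$ that leaves it downwards.

Suppose that $u$ and $v$ leave the switch on the same side, and that neither is a prefix of the other. Draw them as disjoint strands up to the place where they part, and write $u<v$ if $u$ starts to the left of $v$. Two words \emph{cross} if they have interior passages $P$ and $P'$ with
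\[
P^\uparrow<P'^\uparrow\quad\text{and}\quad P^\downarrow>P'^\downarrow.
\]
In other words, they overlap and exchange sides. Two lifts of closed train paths have linked endpoints exactly when they cross in this sense, so the intersection number of two carried curves is the number of such crossings. We always draw a carried curve without self-intersections. Its passages are then ordered from left to right, compatibly with $<$, and no two of its subwords cross.

A \emph{loop} is a word that leaves the switch upwards and returns to it from below. It closes up to give a closed train path. A branch is called a loop if its two ends are on opposite sides.

\begin{definition}[Tower]
A loop $a$ is a \emph{tower} if $a<P^\uparrow$ and $\bar a<P^\downarrow$ for every interior passage $P$ of $a$.
\end{definition}

No proper suffix of a tower is also a prefix. Consequently, \emph{a tower contained in a closed train path fits within a single period of that path}.

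\begin{lemma}\label{lem:towers}
Let $\gamma$ be a carried curve.
\begin{enumerate}
\item A subarc of $\gamma$ that spells a loop spells a tower if and only if both of its terminal passages are to the left of all its interior passages.
\item Every subarc of $\gamma$ with $2d+1$ branches contains a tower with at most two branches.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is clearly necessary. Suppose that it holds for a subarc spelling $a$, and let $P$ be an interior passage. We cannot have $P^\uparrow<a$, so it suffices to show that $P^\uparrow$ is not a prefix of $a$; the argument for $P^\downarrow$ is symmetric. Now $P^\uparrow$ is either a reversed prefix or a suffix of $a$. In the first case it is not a prefix, because no train path equals its reverse. In the second case, suppose that it is a prefix. The prefix and the suffix are parallel strands that spell a loop, and the suffix starts to the right of the prefix. It therefore also finishes to the right. But the suffix finishes at a terminal passage and the prefix at an interior one, a contradiction.

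(2) If one of the branches is a loop, then it is a tower. Otherwise, the passages are alternately upward and downward. If some interior passage is to the right of both its neighbours, then the two adjacent branches form a tower, by (1). If not, then the passages first move monotonically left and then monotonically right, and one of these two phases uses some branch twice. This is impossible, because the two ends of that branch occupy disjoint intervals on the same side of the switch.
\end{proof}

For a carried curve $\alpha$, let $w_\alpha$ be the word obtained by reading once around $\alpha$, starting upwards from its leftmost passage. By Lemma~\ref{lem:towers}, $w_\alpha$ is a tower. Conversely, a tower $a$ contained in a carried curve closes up to a curve $\alpha$ with $a=w_\alpha$.

\begin{lemma}\label{lem:closedsubword}
Suppose that a proper subarc of a carried curve $\gamma$ spells a loop, and let $c$ be the closed train path obtained from that loop. The lifts of $\gamma$ and $c$ that pass through a lift of the subarc cross each other.
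\end{lemma}

\begin{proof}
Let $\tilde\gamma$ be the lift of $\gamma$, and let $h$ be the deck transformation that translates the lift of $c$ by one period. The lines $\tilde\gamma$ and $h\tilde\gamma$ are disjoint. They both pass through the lift of the switch at the end of the subarc, once each and in the same direction. Hence $h$ maps one side of $\tilde\gamma$ properly into itself. As $h$ does not preserve $\tilde\gamma$, its fixed points at infinity are separated by $\tilde\gamma$.
\end{proof}

\subsection{Counting towers}

The next proposition is the source of the dimension bound. It is purely combinatorial, and makes no assumption on the complementary regions of $\sigma$.

\begin{proposition}\label{prop:antichain}
Let $\A$ be a finite set of words of the form $a^m$, where $a$ is a tower and $m\ge1$. Suppose that no member of $\A$ crosses itself or another member, and that no member contains another. Then $|\A|\le d$. If some branch of $\sigma$ is not a loop, then $|\A|\le d-1$.
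\end{proposition}

\begin{proof}
We use induction on the sum of $d$ and the lengths of the members, and may assume that $\A\neq\varnothing$. Deleting a branch does not increase the claimed bound, and deleting a loop decreases it by one. If some branch is unused, delete it. If some member is a single branch, then no other member uses that branch, and we delete both. We may therefore assume that neither of these occurs.

Let $z$ be the rightmost top end and $y$ the rightmost bottom end, and let $Z$ and $Y$ be their branches. Suppose that a tower $a$ starts at $z$. Then every interior passage of $a$ uses $z$, so $a$ is a power of $Z$, and hence $a=Z$. Similarly, a tower that finishes at $y$ is equal to $Y$.

We use the following move. Suppose that $Y\ne Z$, and that in some family of loops no word starts at $z$ or finishes at $y$, and every passage that uses $y$ has type $(y,z)$. \emph{Slide} the end $y$ along $Z$, so that $Y$ is replaced by the concatenation of $Y$ and $Z$. This changes neither $d$ nor the existence of a branch that is not a loop. Every word of the family can be rewritten in the new track, with its passages of type $(y,z)$ removed. The words read from the remaining passages never stop at $y$ or $z$. Two of them therefore part after the slide if and only if they did before, and then in the same order. Thus towers remain towers, powers remain powers, and no crossing or containment is created.

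\smallskip
\emph{Case 1: no member is a power of $Y$ or $Z$.} Then no member starts at $z$ or finishes at $y$. Passages of types $(y,z')$ and $(y',z)$, with $z'\ne z$ and $y'\ne y$, would cross. After exchanging top and bottom if necessary, every passage that uses $y$ has type $(y,z)$. We have $Y\ne Z$, for otherwise a member using $Y$ would circle it forever. Sliding $y$ along $Z$ reduces the total length, and the inductive hypothesis applies.

\smallskip
\emph{Case 2: some member is a power of $Y$ or $Z$.} By symmetry we may assume that $Z^m\in\A$, where $m\ge2$. Let $z^*$ be the bottom end of $Z$, let $y_1<\dots<y_k$ be the bottom ends to its right, and let $\A'=\A\smallsetminus\{Z^m\}$. No member of $\A'$ is a power of $Z$, so none starts at $z$. We make three observations about $\A'$.

First, every passage that uses $y_i$ has type $(y_i,z)$, since otherwise it would cross a passage of $Z^m$.

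Second, no member finishes at $y_i$. Suppose that $a^{m'}$ does. Every interior passage of the tower $a$ uses some $y_j$, and hence uses $z$. If there were one, then $a$ would traverse $Z$, and so would have an interior passage using $z^*$, which is impossible. Thus $a$ is a single branch other than $Z$, and $m'\ge2$. This contradicts the first observation.

Third, every maximal run of copies of $Z$ in a member is joined at $z$ to some $y_i$. Otherwise it is joined by a passage of type $(y',z)$ with $y'<z^*$. If the member continues beyond the other extremity of the run, then it has a passage of type $(z^*,z')$ with $z'<z$, and these two passages cross. If not, then the member is a power of a tower that finishes at $z^*$ and has an interior passage using $y'$, which is again impossible.

By the first two observations, we can slide $y_k,\dots,y_1$ along $Z$ in turn, rewriting $\A'$ as we go. By the third, this shortens every run of $Z$ by one. In particular, no rewritten member contains $Z^{m-1}$. If a rewritten member crossed $Z^{m-1}$, then it would have a complete run of $j$ copies of $Z$, with $0\le j\le m-3$, that is entered from the right and left to the left. The original member would have such a run of $j+1$ copies, and so would cross $Z^m$. Hence the rewritten members and $Z^{m-1}$ together satisfy the hypotheses of the proposition, with smaller total length.
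\end{proof}

\subsection{Rauzy induction}

We now fix a track. Take a complete trivalent birecurrent track on $S$, with a generic positive measure, so that the associated foliation is minimal and no leaf joins two cusps. Choose a tie, and unzip the track from every cusp until that tie is reached. The result is a birecurrent track $\tau$ with one switch, which carries an open set of measured laminations. Unzipping preserves the Euler characteristic $-(6g-6+2p)$, so $\tau$ has
\[
d=6g-5+2p
\]
branches. Its complementary regions have odd numbers of cusps, so $\tau$ is not orientable, and some branch is not a loop. From now on, ``carried'' and $w_\alpha$ refer to $\tau$, the basepoint is $o=1\in G$, and constants may depend on $\tau$.

Each carried curve $\gamma$ has a \emph{Rauzy sequence} $\sigma_0,\sigma_1,\dots$ of one-switch tracks that carry it. Here $\sigma_0$ is the subtrack of $\tau$ that $\gamma$ uses. Suppose that $\sigma_s$ has at least two branches. Its rightmost top and bottom ends belong to different branches, since $\gamma$ is connected. To obtain $\sigma_{s+1}$, slide the one with fewer strands of $\gamma$ along the branch of the other. If they have equally many strands, join the two branches into one. The process stops when $\gamma$ is a single branch.

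Each branch of $\sigma_s$ is a word contained in $\gamma$, and each branch of $\sigma_{s+1}$ is a concatenation of at most two branches of $\sigma_s$. The passages of $\gamma$ through the switch of $\sigma_s$ form a leftmost segment of its passages through the switch of $\tau$, and this segment shrinks as $s$ grows. By Lemma~\ref{lem:towers}, a subarc of $\gamma$ that is a tower in $\sigma_s$ is also a tower in $\tau$.

\begin{lemma}\label{lem:rauzy}
There is a constant $C$ such that the following hold for any carried curve $\gamma$ and any nonannular subsurface $V$ that it cuts.
\begin{enumerate}
\item We have $\dist_V(\sigma_s,\sigma_{s+1})\le C$, and the union of the $\pi_V(\sigma_s)$ is at Hausdorff distance at most $C$ from $[o,\gamma]_V$.
\item If $\pi_V(\sigma_s)$ is $C$--far from both $\pi_V(o)$ and $\pi_V(\gamma)$, then each vertex cycle $\eta$ of $\sigma_s$ that cuts $V$ meets some curve of $\pi_V(\eta)$ at most $C$ times.
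\item If $\gamma$ contains $w_\alpha$ and $\alpha$ cuts $V$, then $\pi_V(\alpha)$ is $C$--close to $[o,\gamma]_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertex cycles of consecutive tracks have bounded intersection number. Those of $\sigma_0$ are vertex cycles of $\tau$, so they project close to $\pi_V(o)$. Comb each track with at least two branches to make it trivalent. Each step of the Rauzy sequence, other than the last, is then a split preceded and followed by slides. The tracks are recurrent because $\gamma$ uses all their branches, and they inherit transverse recurrence from $\tau$. Thus (1) follows from Theorem~\ref{thm:mms} and the Morse lemma. So does (2), because a curve with bounded intersection with $\partial V$ has bounded intersection with the curves obtained by surgering its arcs in $V$.

For (3), consider a subarc of $\gamma$ that spells $w_\alpha$, and the last track $\sigma_s$ in which both of its terminal passages survive. By Lemma~\ref{lem:towers}, none of its interior passages survives to $\sigma_{s+1}$. Hence $\alpha$ has at most two branches in $\sigma_s$, and so has bounded intersection with the vertex cycles. Now apply (1).
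\end{proof}

\begin{lemma}\label{lem:short}
For each $n$ there is a number $K(n)$ with the following property. Let $\sigma$ be a track in a Rauzy sequence, let $V$ be nonannular, and let $c$ be a closed train path with at most $n$ branches in $\sigma$. Suppose that $c$ crosses or equals some curve in $V$. If a curve $\eta$ cuts $V$ and does not cross $c$, then $\dist_V(\eta,\sigma)\le K(n)$.
\end{lemma}

\begin{proof}
Up to homeomorphism of $S$ there are only finitely many pairs $(\sigma,c)$. For each one, fix a finite set of curves that fills the same subsurface as $c$. These curves have bounded intersection with the vertex cycles of $\sigma$. None of them crosses $\eta$, and at least one of them cuts $V$.
\end{proof}

Annuli are simpler to deal with.

\begin{lemma}\label{lem:twist}
There is a number $m_0\ge2$ such that the following hold for distinct carried curves $\alpha$ and $\gamma$, and any $m\ge1$.
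\begin{enumerate}
\item If $\gamma$ crosses $\alpha$ and $|\tw_\alpha(\gamma)|\ge m+m_0$, then $\gamma$ contains $w_\alpha^m$.
\item If $\gamma$ contains $w_\alpha^m$, then it crosses $\alpha$, and $|\tw_\alpha(\gamma)|\ge m-m_0+2$. If $m\ge m_0$, then the sign of $\tw_\alpha(\gamma)$ is determined by any subword of $\gamma$ that contains $w_\alpha^m$ and is not contained in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The overlap of a lift of $\gamma$ with a lift $\tilde\alpha$ agrees, up to bounded error, with its projection to $\tilde\alpha$. The length of $\alpha$ is bounded below, so the number of periods in the overlap of two crossing lifts is uniformly close to $|\tw_\alpha(\gamma)|$. This proves (1). If $\gamma$ contains $w_\alpha^m$, then the corresponding lifts cross by Lemma~\ref{lem:closedsubword}, which gives the inequality in (2). The lift of $\gamma$ joins $\tilde\alpha$ from one side and leaves it to the other, and these sides determine the sign of the twisting. A subword as in (2) shows one of the two sides, and hence determines both.
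\end{proof}

\subsection{The proof of Theorem~\ref{thm:upper}}

We first represent mapping classes by curves. Fix two curves that are far from $\pi_S(1)$, in opposite directions. For each $x\in G$, hyperbolicity of $\C S$ shows that the image under $x$ of one of them is far from $[o,x]_S$. Call this image $b(x)$. Increasing the constant $C$ of Lemma~\ref{lem:rauzy}, and using \ref{h:bgi}, we have the following for every subsurface $V$:
\begin{equation}\label{eq:b}
\dist_V(x,b(x))\le C\text{ if $b(x)$ cuts $V$, and }\dist_V(o,x)\le C\text{ otherwise.}
\end{equation}

\begin{construction}
For each carried curve $\alpha$ and each $m\ge m_0$, let
\begin{align*}
H_\alpha&=\{x\in G: b(x)\text{ is carried and contains }w_\alpha\},\\
H^\pm_{\alpha,m}&=\{x\in G: b(x)\ne\alpha\text{ is carried and contains }w_\alpha^m,\text{ and }\pm\tw_\alpha(b(x))>0\}.
\end{align*}
Let $\HH$ be the family of all these sets. We call $w_\alpha$ and $w_\alpha^m$ their \emph{words}.
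\end{construction}

\begin{proposition}[Width]\label{prop:mcgwidth}
The family $\HH$ has width at most $d-1=6g-6+2p$.
\end{proposition}

\begin{proof}
Consider finitely many members that pairwise intersect, none containing another. Any two of their words lie in a common curve, so do not cross. By Proposition~\ref{prop:antichain}, it suffices to show that if $A\ne A'$ are among these members, then the word $u'$ of $A'$ does not contain the word of $A$. Suppose that it does.

If $A=H_\alpha$, then $A'\subset A$, a contradiction. So we may assume that $A=H^+_{\alpha,m}$, the other sign being symmetric. Let $u'$ be a power of $w_{\alpha'}$. If $u'$ is contained in $\alpha$, then each of $\alpha$ and $\alpha'$ contains the tower of the other. They therefore have the same length, and so are equal. As $A$ and $A'$ intersect, we get $A'=H^+_{\alpha,m'}$ with $m'\ge m$, so $A'\subset A$. If $u'$ is not contained in $\alpha$, then by Lemma~\ref{lem:twist} the sign of $\tw_\alpha(b(x))$ is constant on $A'$. As $A$ and $A'$ intersect, it is positive, and again $A'\subset A$.
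\end{proof}

\begin{constants}
Let $k\ge\max\{2d,C\}$ be an integer. By Lemma~\ref{lem:rauzy}, \eqref{eq:b}, and hyperbolicity, there is an integer $r$ with the following property. If $V$ is nonannular, $b(z)$ is carried and cuts $V$, and $\beta$ is a vertex of $[o,x]_V$ with $\dist_V(o,\beta)\le(x|z)_V$, then some track $\sigma$ in the Rauzy sequence of $b(z)$ has $\dist_V(\beta,\sigma)<r$. Set
\[
q=3r+4,\qquad n=\big(k(2d)^{2d+1}+1\big)(2d+1).
\]
Choose $L$ much larger than $K(n)$, $C$, $E$, $r$, and $m_0$, and let $D=2(q+3)L$.
\end{constants}

\begin{proposition}[Separation]\label{prop:separating}
Every finite subset of $G$ has a translate $F$ for which $\HH$ is $D$--separating.
\end{proposition}

\begin{proof}
Let $\lambda$ be a uniquely ergodic filling lamination in the interior of the set of laminations carried by $\tau$. By Klarreich's theorem, every curve that has sufficiently large Gromov product with $\lambda$ in $\C S$ is carried. Choose the translate $F$ so that all its points have Gromov product at least $\rho$ with $\lambda$, where $\rho$ is as large as we please.

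Let $x,y\in F$, $V$, and $t$ be as in Definition~\ref{def:separating}. Then $t\ge D$ and $\dist_V(x,y)\ge2D$. If $V\ne S$, then \ref{h:bgi} shows that $\partial V$ is close to $[x,y]_S$, and is also close to $[o,z]_S$ for all $z\in\sh_V(x,t)$. If $V=S$, then $t\ge(x|y)_S$, which is at least $\rho$ minus a constant. For large $\rho$, the following curves are therefore carried:
\begin{itemize}
\item $b(z)$, for every $z\in\sh_V(x,t)$;
\item if $V\ne S$, every curve in $V$, including the core when $V$ is an annulus;
\item if $V=S$, every curve that is $r$--close to a point of $[o,x]_S$ at distance at least $t$ from $\pi_S(o)$.
\end{itemize}
By \eqref{eq:b}, the curve $b(z)$ also cuts $V$ for every $z\in\sh_V(x,t)$.

Suppose that $V$ is an annulus with core $\alpha$, and assume that $\tw_\alpha(x)>0$, the other sign being symmetric. Up to a uniform error, $(x|z)_V$ is equal to $\max\{0,\min\{\tw_\alpha(x),\tw_\alpha(z)\}\}$. By Lemma~\ref{lem:twist} and \eqref{eq:b}, the set $H^+_{\alpha,m}$ with $m=\lceil t+D/2\rceil$ satisfies \eqref{eq:sandwich}.

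Now suppose that $V$ is not an annulus. Let $\beta$ be a vertex of $[o,x]_V$ at distance $\lceil t+D/2\rceil$ from $\pi_V(o)$. It is a carried curve in $V$. For $0\le j\le q$, let $\varsigma_j$ be the first track in the Rauzy sequence of $\beta$ with $\dist_V(o,\varsigma_j)\ge t+(j+1)L$. By Lemma~\ref{lem:rauzy}, each of $\pi_V(\varsigma_0),\dots,\pi_V(\varsigma_q),\beta$ is at distance at least $L-C$ from the next. By Lemma~\ref{lem:closedsubword}, every proper subarc of $\beta$ that spells a loop closes up to a path that crosses $\beta$, so Lemma~\ref{lem:short} applies to it.

\smallskip
\emph{Step 1: nested words.} Starting from $a_{q+1}=w_\beta$, we construct subarcs
\[
a_0\subset v_0\subset a_1\subset v_1\subset\dots\subset a_q\subset v_q\subset a_{q+1}
\]
of $\beta$, such that for $j\le q$ the word $a_j=w_{\alpha_j}$ is a tower with at most two branches in $\varsigma_j$. In particular, $\alpha_j$ will cut $V$, with $\dist_V(\alpha_j,\varsigma_j)\le K(2)$.

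Suppose that $a_{j+1}$ has been constructed. It is a word in $\varsigma_j$, and it closes up to a curve whose projection is more than $K(n)$ from $\pi_V(\varsigma_j)$. By Lemma~\ref{lem:short}, it has more than $n$ branches in $\varsigma_j$. Divide the first $n$ of these into blocks of $2d+1$ branches. By the choice of $n$, some $k+1$ blocks spell the same word. Let $v_j$ be this word, and let $a_j\subset v_j$ be given by Lemma~\ref{lem:towers}. Two of the blocks span a subword $v_ju_jv_j$ of $a_{j+1}$, where $u_j$ may be empty. Let $c_j$ be the closed train path $v_ju_j$, which has at most $n$ branches in $\varsigma_j$.

\smallskip
\emph{Step 2: if a carried curve $\eta$ cuts $V$ and does not cross $v_{j+2}$, then it contains $v_j$.} The curve $\eta$ crosses $c_j$ or $c_{j+1}$, for otherwise Lemma~\ref{lem:short} would give $\dist_V(\varsigma_j,\varsigma_{j+1})\le2K(n)$. Say that it crosses $c_i$, and consider the overlap at a crossing. If the overlap does not contain $v_i$, then, together with one more branch of $c_i$ at each extremity, it lies within a copy of $v_iu_iv_i$. In that case $\eta$ crosses $v_iu_iv_i\subset v_{j+2}$, contrary to assumption. Thus $\eta$ contains $v_i$, and hence $v_j$.

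\smallskip
\emph{Step 3: if $\eta$ and $\eta'$ are carried, $\eta$ cuts $V$, $i(\eta,\eta')\le k$, and $\eta'$ contains $v_{j+3}$, then $\eta$ contains $v_j$.} The tower $a_{j+3}$ fits within one period of $\eta'$, and it contains $k+1$ disjoint copies of $v_{j+2}$. If $\eta$ crossed $v_{j+2}$, then we would have $i(\eta,\eta')\ge k+1$. So Step~2 applies.

\smallskip
\emph{Step 4: $\sh_V(x,t+D)\subset H_{\alpha_3}$.} Let $z\in\sh_V(x,t+D)$. Some track $\sigma$ in the Rauzy sequence of $b(z)$ has $\dist_V(\beta,\sigma)<r$. Let $\eta$ be a vertex cycle of $\sigma$ that cuts $V$. Since $\beta$ is far from both $\pi_V(o)$ and $\pi_V(z)$, Lemma~\ref{lem:rauzy} shows that $\eta$ meets some curve of $\pi_V(\eta)$ at most $k$ times. Joining that curve to $\beta$ in $\C V$, we obtain curves $\beta=\beta_0,\beta_1,\dots,\beta_r=\eta$, with repetitions allowed, such that $i(\beta_l,\beta_{l+1})\le k$. They are all carried, and they all cut $V$.

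As $\beta$ contains $v_q$, applying Step~3 a total of $r$ times shows that $\eta$ contains $v_4$. Thus one period of $\eta$ contains $a_4$, and so contains more than $2d$ disjoint copies of $v_3$. But $\eta$ has at most $2d$ branches in $\sigma$, so one of these copies lies within a single branch of $\sigma$. That branch is a word contained in $b(z)$. Hence $b(z)$ contains $a_3$.

\smallskip
\emph{Step 5: $H_{\alpha_3}\subset\sh_V(x,t)$.} Let $z\in H_{\alpha_3}$. We first check that $b(z)$ cuts $V$, which is automatic if $V=S$. Otherwise, let $\eta$ be a curve of $\pi_V(o)$, which is carried. Since $\dist_V(o,\alpha_0)\ge L-K(2)$, Lemma~\ref{lem:rauzy}(3) shows that $\eta$ does not contain $a_0$. By Step~2, it crosses $v_2$. As $b(z)$ contains $v_2$, it crosses $\eta$, and so cuts $V$.

By Lemma~\ref{lem:rauzy}(3) and \eqref{eq:b}, $\pi_V(\alpha_3)$ is uniformly close to $[o,z]_V$. It is also uniformly close to $[o,\beta]_V$, and hence to $[o,x]_V$. Since $\dist_V(o,\alpha_3)\ge t+4L-K(2)$, we conclude that $(x|z)_V\ge t$.
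\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The group $G$ preserves its hierarchical structure, so a translate of a $D$--separating family is $D$--separating, with the translated basepoint. By Propositions~\ref{prop:mcgwidth} and~\ref{prop:separating}, we have $\wid G\le6g-6+2p$. Now apply Theorem~\ref{thm:width}.
\end{proof}

\begin{corollary}\label{cor:wp}
The pants graph of $S$, and Teichm\"uller space with the Weil--Petersson metric, have cubical dimension at most $6g-6+2p$.
\end{corollary}

\begin{proof}
The two spaces are quasiisometric \cite{Bro}, and are HHSs whose domains are the nonannular subsurfaces \cite{BHS}. There are maps in both directions between the pants graph and $G$ that commute, up to uniform error, with the projections to these domains. Pull back the separating families of $G$ to the pants graph. This increases $D$ by a bounded amount and does not increase the width, so Theorem~\ref{thm:width} applies.
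\end{proof}

\section{Lower bounds}

\begin{theorem}\label{thm:lower}
If $\mcg(S)$ has a quasimedian quasiisometry to a CAT(0) cube complex $Q$, then $\dim Q\ge\lfloor3\xi/2\rfloor$.
\end{theorem}

Fix such a quasiisometry $\Phi:G\to Q$. We may assume that $Q$ is finite-dimensional. By Lemma~\ref{lem:halfspace}, for each curve $\alpha$ we can choose a hyperplane $h_\alpha$ and a number $t_\alpha$ such that $h_\alpha$ separates $\Phi\{\tw_\alpha\ge t_\alpha\}$ from $\Phi\{\tw_\alpha\le-t_\alpha\}$. If $\alpha$ and $\beta$ are distinct and disjoint, then $h_\alpha$ and $h_\beta$ cross, because the points $\Phi(T_\alpha^{\pm n}T_\beta^{\pm n})$ occupy all four quadrants for large $n$. This already gives $\xi$ pairwise crossing hyperplanes. The next lemma provides more.

\begin{lemma}\label{lem:holonomy}
Let $\alpha$ be a curve, and let $\Delta$ be a set of curves that cross $\alpha$ and span a connected subgraph of $\C S$. Let $\Gamma<G$ be generated by elements that each fix $\alpha$ and at least one curve of $\Delta$. If $\Gamma$ contains a nontrivial power of $T_\alpha$, then $h_\alpha$ crosses $h_\delta$ for some $\delta\in\Gamma\Delta$.
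\end{lemma}

\begin{proof}
Each generator sends $\Delta$ to a set that meets $\Delta$, so $\Gamma\Delta$ spans a connected subgraph. Hyperplanes of adjacent curves cross. If $h_\alpha$ crosses none of the $h_\delta$ with $\delta\in\Gamma\Delta$, then it is equal to none of them, and so they all lie on the same side of $h_\alpha$.

On the other hand, the power of $T_\alpha$ shows that $\tw_\alpha$ is unbounded above and below on $\Gamma\Delta$. For large $n$, the points $\Phi(T_\delta^{\pm n})$ lie on opposite sides of $h_\delta$, and $\tw_\alpha(T_\delta^{\pm n})$ is uniformly close to $\tw_\alpha(\delta)$, by \ref{h:bgi}. Thus $h_\delta$ meets one halfspace of $h_\alpha$ when $\tw_\alpha(\delta)$ is large and positive, and meets the other when it is large and negative. This is a contradiction.
\end{proof}

By a \emph{hole} of a subsurface $\Sigma$ we mean a puncture or a boundary component, and curves in $\Sigma$ are understood to be nonperipheral. An arc joining two holes determines a curve that \emph{encloses} it. We use the chain, lantern, and star relations; see \cite[Ch.~4,~5]{FM} and \cite{Ger}.

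\begin{lemma}\label{lem:triple}
Let $\Sigma\subset S$ be a connected essential subsurface of complexity at least two, other than a three-holed torus. There are curves $\alpha,\delta,\beta$ in $\Sigma$ whose hyperplanes pairwise cross, and such that, if $\xi(\Sigma)>2$, their complement in $\Sigma$ has a component of complexity $\xi(\Sigma)-2$.
\end{lemma}

\begin{proof}
In each case we give $\alpha$ and $\Delta$, and a relation that expresses a power of $T_\alpha$ in terms of twists about curves that are each disjoint from $\alpha$ and from some member of $\Delta$. Lemma~\ref{lem:holonomy} then provides $\delta$, and the pair $(\alpha,\delta)$ has the same topological type in $\Sigma$ as $(\alpha,\delta')$ for some $\delta'\in\Delta$. Finally we find $\beta$, disjoint from both.

Consider a three-holed torus whose holes lie along a horizontal circle. Let $a_1,a_2,a_3$ be vertical curves that separate consecutive holes, and let $b$ be a horizontal curve that misses the holes. The star relation states that $(T_{a_1}T_{a_2}T_{a_3}T_b)^3$ is the product of the three boundary twists.

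\smallskip
\emph{Genus at least two.} Let $\alpha$ be nonseparating in $\Sigma$. Its complement contains a three-holed torus, two of whose boundary components are the two sides of $\alpha$. Join these by two disjoint arcs that miss $b$, one crossing exactly one of the $a_i$, and the other crossing the other two. The arcs close up to disjoint curves that each meet $\alpha$ once, and we let $\Delta$ consist of these. The star relation gives the required expression for $T_\alpha^2$. The curves $\alpha$ and $\delta$ fill a one-holed torus, and we let $\beta$ be its boundary.

\smallskip
\emph{Genus one, with at least four holes.} Let $\alpha$ enclose two holes. Take a three-holed torus bounded by $\alpha$ and by curves $\omega_1,\omega_2$, possibly peripheral, that enclose the remaining holes between them. Choose disjoint arcs $e_1,e_2$ that miss $b$, with $e_i$ running from the $i^{\text{th}}$ hole inside $\alpha$ to a hole inside $\omega_i$, and crossing only the vertical curve between $\alpha$ and $\omega_i$. Let $\Delta$ consist of the two curves enclosing these arcs, and use the star relation. The curves $\alpha$ and $\delta$ fill a disc with three holes, and we let $\beta$ be its boundary.

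\smallskip
\emph{Genus zero.} There are at least five holes. Let $\alpha$ enclose two of them. Take a four-holed sphere bounded by $\alpha$ and by curves $\omega_1,\omega_2,\omega_3$, possibly peripheral, that enclose the remaining holes between them. The lantern relation has the form $T_\alpha T_{\omega_1}T_{\omega_2}T_{\omega_3}=T_{c_1}T_{c_2}T_{c_3}$, and there are disjoint arcs $e_i$ from $\alpha$ to $\omega_i$ such that $e_i$ misses $c_i$. Extend $e_i$ to a hole inside $\omega_i$. Inside $\alpha$, extend $e_1$ and $e_3$ to one hole and $e_2$ to the other, keeping $e_2$ disjoint from $e_1$ and $e_3$. Let $\Delta$ consist of the three curves enclosing these arcs. Again $\alpha$ and $\delta$ fill a disc with three holes, and we let $\beta$ be its boundary.

\smallskip
\emph{The two-holed torus.} Place the holes on a horizontal circle, dividing it into arcs $e$ and $e'$. Let $\alpha$ enclose $e$, let $\delta_1$ be a vertical curve that crosses $e$, and let $\delta_2$ enclose $e'$. Set $\Delta=\{\delta_1,\delta_2\}$. Let $a$ be a vertical curve that crosses $e'$, and let $b$ be a horizontal curve that misses the holes. Then $a$ is disjoint from $\alpha$ and $\delta_1$, and $b$ is disjoint from $\alpha$ and $\delta_2$. The chain relation gives $T_\alpha=(T_aT_b)^6$. We let $\beta$ be the appropriate translate of $a$ or $b$.
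\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show by induction that every connected essential subsurface $\Sigma$ of complexity at least one contains $\lfloor3\xi(\Sigma)/2\rfloor$ curves whose hyperplanes pairwise cross. This is clear if $\xi(\Sigma)=1$, and is Lemma~\ref{lem:triple} if $\xi(\Sigma)=2$. If $\Sigma$ is a three-holed torus, take a curve that encloses two holes, together with three curves in the complementary two-holed torus. In all other cases, take the three curves of Lemma~\ref{lem:triple}, together with $\lfloor3(\xi(\Sigma)-2)/2\rfloor$ curves in their complement. The case $\Sigma=S$ is the theorem.
\end{proof}

\begin{corollary}\label{cor:vcd}
If $\xi\ge2$, then $\cdim\mcg(S)$ is strictly greater than the virtual cohomological dimension of $\mcg(S)$.
\end{corollary}

\begin{proof}
By \cite{Har}, the virtual cohomological dimension is $p-3$ if $g=0$, is $4g-5$ if $p=0$, and is $4g-4+p$ otherwise. The number $3\xi/2$ exceeds it by $\frac\xi2$, by $\frac{g+1}2$, and by $\frac{g+p-1}2$, respectively. Each of these is at least $1$ when $\xi\ge2$.
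\end{proof}

\begin{remark}\label{rem:trees}
Suppose that $G$ has a quasimedian quasiisometric embedding in a product of $n$ trees. By Proposition~\ref{prop:promote}, we can take $Q$ to be a subcomplex of the product. Colour each curve $\alpha$ by the factor to which $h_\alpha$ belongs. Disjoint curves have crossing hyperplanes, so they receive different colours, and hence $n$ is at least the chromatic number of $\C S$. By \cite{GGV}, this grows faster than linearly in $\xi$. For large $\xi$, the complexes of Theorem~\ref{thm:upper} therefore have much smaller dimension than any product of trees in which $G$ has such an embedding.
\end{remark}

\end{document}
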